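# Many Killing spinors and the rank of a commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseevsky and Cortés proved that a pseudo-Riemannian spin manifold with more than 3/4 of the maximal number of Killing spinors is locally homogeneous, subject to congruence conditions on its dimension and signature. We show in a few lines that such a manifold always has constant curvature. The main tool is the inequality $\operatorname{rk}[A,B]\le 2\operatorname{rk}A$. It also gives a short, uniform proof of the full homogeneity theorem, including the global, conformal and definite versions, with the congruence conditions removed. Finally, it gives their curvature thresholds 1/2 and 3/8 without cones or holonomy theory.

## 1. Introduction

### Conventions

Let $(M,g)$ be a connected pseudo-Riemannian manifold of signature $(p,q)$ with a $\mathrm{Spin}_0(p,q)$-structure, as in [AC]. We assume $n=p+q\ge2$, since the conclusions below are trivial for $n=1$.

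Let $S$ be the spinor bundle associated with a complex Clifford module of dimension $N>0$. The module need not be irreducible. We identify a tangent vector, real or complex, with its action on $S$, so that
$$vw+wv=-2g(v,w).$$
Here $g$ is extended complex-bilinearly. Square brackets denote commutators of operators.

A spinor field $s$ is *conformal Killing* if $\nabla_Xs=X\tilde s$ for some spinor field $\tilde s$ and all $X$. It is *Killing with number* $\lambda\in\mathbb C$ if $\tilde s=\lambda s$. Killing spinors with number $\lambda$ are parallel for the connection $\nabla_X-\lambda X$, so linearly independent ones are independent at every point. Put
$$\theta=\tfrac12\ \text{ if } g \text{ is positive or negative definite},\qquad \theta=\tfrac34\ \text{ otherwise}.$$

### Previous results

Figueroa-O'Farrill, Meessen and Philip [FMP] proved that M-theory backgrounds with more than 3/4 of the maximal supersymmetry are locally homogeneous. The main theorem of Alekseevsky and Cortés is the following analogue in arbitrary signature.

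**Homogeneity theorem** [AC, Theorem 3]. *Let the real spinor bundle have rank $N_{\mathbb R}$, let $\sigma=p-q$, and count real spinor fields that are independent at $x\in M$.*

*(i) If there are more than $\theta N_{\mathbb R}$ conformal Killing spinors, the conformal Killing vector fields of $M$ span $T_xM$.*

*The Killing vector fields of $M$ span $T_xM$ in each of the following cases, where $\lambda\in\mathbb R$.*

*(ii) There are more than $\theta N_{\mathbb R}$ Killing spinors with number $\lambda$, and $(n,\sigma)\not\equiv(1,3)\pmod 4$.*

*(iii) We have $n\equiv1\pmod 4$ and $\sigma\equiv 3\pmod 8$, and the equation $\nabla_Xs=\lambda XIs$ has more than $\theta N_{\mathbb R}$ solutions. Here $I$ is a parallel complex structure commuting with Clifford multiplication.*

*(iv) There are $k_\pm$ Killing spinors with numbers $\pm\lambda$, where $k_++k_->2\theta N_{\mathbb R}$, and $(n,\sigma)\not\equiv(3,3)\pmod 4$.*

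Their proof uses the classification of admissible bilinear forms [AC97] to select a suitable form in each case. This is the source of the congruences.

They also prove flatness for more than $\frac34N$ parallel spinors, and constant curvature above the thresholds $\frac38N$ (Riemannian) and $\frac12N$ (Lorentzian or negative definite) [AC, Theorem 1]. The last two results use Bär's cone construction [Bä], Wang's classification [W] and the holonomy theory of cones [ACGL].

Figueroa-O'Farrill and Hustler [FH] later lowered the supergravity threshold to 1/2. Their argument is specific to Lorentzian signature; see the discussion in [Be]. I know of no proof in general signature other than that of [AC].

### Results

**Theorem A.**

*(a) If $M$ has more than $\theta N$ conformal Killing spinors that are independent at $x$, then the globally defined conformal Killing vector fields span $T_xM$.*

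*(b) If $M$ has more than $\theta N$ independent Killing spinors with the same number $\lambda\in\mathbb C$, then the globally defined Killing vector fields span every tangent space.*

**Theorem B.** *Suppose $M$ has $k$ independent Killing spinors with number $\lambda$, where $\lambda^2\in\mathbb R$. Then $M$ has constant curvature $4\lambda^2$ in each of the following cases:*

*(a) $k>\frac34N$;*

*(b) $k>\frac12N$, and $g$ is definite or Lorentzian;*

*(c) $k>\frac38N$, $g$ is positive definite, and $\lambda$ is real and nonzero.*

**Theorem A contains the whole homogeneity theorem.** For (i) and (ii), complexify the real spinor bundle. In (iv), one of $k_\pm$ exceeds $\theta N_{\mathbb R}$, so the same argument applies.

For (iii), regard $I$ as multiplication by $i$. It is constant in spin frames, so the real spinor bundle becomes a bundle $S$ as above with $N=N_{\mathbb R}/2$. The given solutions are Killing spinors with number $i\lambda$, and their complex span has dimension greater than $\theta N$. (The existence of such $I$ is the standard fact that real Clifford modules are quaternionic when $\sigma\equiv3\pmod 8$ [LM, Chapter I].)

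### What is new

1. Local homogeneity from Killing spinors follows from one commutator identity (§2), without any bilinear form or construction of vector fields. The conclusion is constant curvature. In general signature, [AC] obtains this only for $\lambda=0$.
2. The global theorem (§3) needs no classification of forms. One construction replaces cases (ii)–(iv) and also covers the dimensions and signatures they exclude.
3. The curvature thresholds (§2 and §4) follow from linear algebra at a point.

Two assertions of [AC, Theorem 1] about parallel spinors are false as printed. Section 5 gives the counterexample, and Theorem B(b) gives the correct bound.

Several ingredients are known, and we prove them where they are used. The integrability conditions are classical [BFGK], and using many spinors to force a curvature to vanish is familiar in supergravity [GGPR]. The form in Lemma 2 is the usual Dirac pairing [Ba]. The vector bilinear and the dimension count in Lemma 3 come from [FMP, AC], so the conformal case is their argument with simpler ingredients. Positivity is used in a related way in [FH], and identities like (5) appear in [AC, AE].

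## 2. Constant curvature and local homogeneity

For any two endomorphisms of a vector space,
$$\operatorname{rk}[A,B]\le\operatorname{rk}(AB)+\operatorname{rk}(BA)\le2\operatorname{rk}A.\tag{1}$$

**Lemma 1.** *If $a\in\mathbb C$ and $v\in T_xM\otimes\mathbb C$ are not both zero, then $a+v$ has rank at least $N/2$ on $S_x$.*

*Proof.* We may assume $v\ne0$. If $v$ is null, choose $w$ with $g(v,w)\neq0$. Otherwise choose a non-null $w\perp v$. In both cases
$$[a+v,w]^2=(vw-wv)^2=4\big(g(v,w)^2-g(v,v)g(w,w)\big)$$
is a nonzero scalar. So $[a+v,w]$ has rank $N$, and (1) applies. ∎

**Proof of Theorem B(a) and (b).** Differentiating the Killing equation gives $R^S(X,Y)s=\lambda^2(YX-XY)s$, where $R^S$ is the curvature of $S$. Hence the operator
$$\omega=R^S(X,Y)+\lambda^2(XY-YX)\tag{2}$$
annihilates the given spinors, and $\operatorname{rk}\omega\le N-k$.

Clifford multiplication is parallel, so $[R^S(X,Y),Z]=R(X,Y)Z$. The Clifford relation gives $[XY,Z]=-2g(Y,Z)X+2g(X,Z)Y$. Therefore $[\omega,Z]$ is the vector
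$$W(Z):=R(X,Y)Z-4\lambda^2\big(g(Y,Z)X-g(X,Z)Y\big).\tag{3}$$
We must show that $W=0$ for all $X,Y$. By (1), the vector $W(Z)$ acts on $S_x$ with rank at most $2(N-k)$.

(a) This rank is less than $N/2$, so $W(Z)=0$ by Lemma 1.

(b) This rank is less than $N$. Non-null vectors act invertibly, so the image of $W$ consists of null vectors. In definite or Lorentzian signature it therefore has dimension at most one. But $W$ is a skew-adjoint endomorphism of $T_xM$, so its rank is even. Hence $W=0$. ∎

Spaces of constant curvature are locally homogeneous. We have thus proved local homogeneity in cases (ii)–(iv), with both values of $\theta$ and without the congruences.

## 3. Global vector fields: proof of Theorem A

We need a pairing of spinors, but neither its symmetry nor the sign $\tau$ below will matter. Sesquilinear forms are linear in the first argument.

**Lemma 2.** *There are a parallel nondegenerate sesquilinear form $h$ on $S$ and a sign $\tau$ such that $h(Xs,t)=\tau h(s,Xt)$ for all real $X$. If $g$ is definite, $h$ can be taken Hermitian and positive definite.*

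*Proof.* Take an orthonormal basis of $\mathbb R^{p,q}$ with $e_i^2=1$ for $i\le q$ and $e_i^2=-1$ for $i>q$. Average a Hermitian inner product on the Clifford module over the finite group generated by the $e_i$. For the resulting product $\langle\,,\rangle$ we have $e_i^*=e_i$ for $i\le q$ and $e_i^*=-e_i$ for $i>q$.

If $g$ is definite, take $h=\langle\,,\rangle$. Otherwise put $Q=e_1\cdots e_q$ and $\tau=(-1)^{q-1}$. Then $Qe_i=\tau e_i^*Q$ for all $i$, so $h(s,t)=\langle Qs,t\rangle$ satisfies the required identity.

In both cases each $e_ie_j$ with $i\neq j$ is $h$-skew. So $h$ is $\mathrm{Spin}_0(p,q)$-invariant and defines a parallel form on $S$. ∎

To spinor fields $s,t$ we attach a complex function $f$ and a complex vector field $V$:
$$f=h(s,t),\qquad g(V,X)=h(Xs,t).$$
Let $\mathcal F$ be the complex span of the pairs $(f,V)$, as $s,t$ range over the spinors given in Theorem A.

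**Lemma 3.** *Evaluation at $x$ maps $\mathcal F$ onto $\mathbb C\oplus(T_xM\otimes\mathbb C)$.*

*Proof.* Let $E\subset S_x$ be the span of the values of the given spinors, and let $k=\dim E>\theta N$. If evaluation is not onto, a nonzero functional $(f,V)\mapsto af+g(v,V)$ vanishes on its image. Then $T=a+v$ satisfies
$$h(TE,E)=0,$$
and $\operatorname{rk}T\ge N/2$ by Lemma 1. Since $h$ is nondegenerate, $\dim TE\le N-k$, and so $\operatorname{rk}T\le2(N-k)$. This is a contradiction if $k>\frac34N$.

Now let $g$ be definite and $k>N/2$. The adjoint $T^*$ is again a scalar plus a vector, and $h(T^*E,E)=0$. Replacing $T$ by a nonzero one of $T+T^*$ and $i(T-T^*)$, we may assume that $T$ is self-adjoint.

Since $(T-a)^2$ is a scalar, $T$ has at most two eigenvalues. Each eigenspace is therefore either $S_x$ or the image of $T-\mu$, where $\mu$ is the other eigenvalue. By Lemma 1 it has dimension at least $N/2$, so it contains a nonzero $s\in E$. Since $h(Ts,s)=0$, every eigenvalue is zero. Thus $T=0$, a contradiction. ∎

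**Proof of Theorem A.** Fix $w\in T_xM$. It suffices to find a complex conformal Killing field, respectively Killing field, with value $w$ at $x$, and then take its real part.

(a) If $\nabla_Xs=X\tilde s$ and $\nabla_Xt=X\tilde t$, then for real $X$,
$$g(\nabla_XV,X)=h(XX\tilde s,t)+h(Xs,X\tilde t)=-\big(h(\tilde s,t)+\tau h(s,\tilde t)\big)\,g(X,X).\tag{4}$$
So $V$ is conformal Killing for every $(f,V)\in\mathcal F$. By Lemma 3 we can arrange $V(x)=w$.

(b) Now $\tilde s=\lambda s$ and $\tilde t=\lambda t$. Put $c=\lambda+\tau\bar\lambda$. Differentiating $f=h(s,t)$, and using (4), we obtain
$$df(X)=c\,g(V,X),\qquad g(\nabla_XV,X)=-c\,f\,g(X,X).\tag{5}$$
By linearity, (5) holds on all of $\mathcal F$. For two pairs $(f,V),(f',V')\in\mathcal F$, set
$$K=fV'-f'V.$$
This imitates the rotation fields $x_i\nabla x_j-x_j\nabla x_i$ of a round sphere. We have
$$g(\nabla_XK,X)=\big(df(X)\,g(V',X)-df'(X)\,g(V,X)\big)+\big(f\,g(\nabla_XV',X)-f'g(\nabla_XV,X)\big).$$
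Both brackets vanish by (5), so $K$ is Killing. By Lemma 3 we can choose the pairs to have values $(1,0)$ and $(0,w)$ at $x$. Then $K(x)=w$. ∎

This completes the proof of the homogeneity theorem at full strength.

## 4. The threshold 3/8: proof of Theorem B(c)

Suppose $W\neq0$ for some $X,Y\in T_xM$. Extend $X,Y$ to local vector fields. The standard formula $R^S(X,Y)=\frac14\sum_{i,j}g(R(X,Y)e_i,e_j)e_ie_j$ shows that $\omega$ in (2) is a field of real bivectors. By (3), it is nonzero at $x$. Let $E\subset\ker\omega_x$ be the span of the values of the given spinors, so that $\dim E=k>\frac38N$.

**Step 1: the shape of $\omega_x$.** In a suitable orthonormal basis,
$$\omega_x=\sum_{j=1}^ra_jJ_j,\qquad J_j=e_{2j-1}e_{2j},\quad a_j>0,\quad r\ge1.$$
The $J_j$ commute and square to $-1$. The vector $e_{2j}$ anticommutes with $J_j$ and commutes with the others, so all $2^r$ joint eigenspaces have the same dimension. Hence $\dim\ker\omega_x/N$ is the proportion of sign vectors $\varepsilon$ with $\sum\varepsilon_ja_j=0$.

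If $r\ge3$, this proportion is at most $3/8$, by the simplest case of Erdős's argument [E]. Indeed, fix all signs but the first three. The eight remaining choices split into three chains,
$$({-}{-}{-},\ {+}{-}{-},\ {+}{+}{-},\ {+}{+}{+}),\qquad({-}{+}{-},\ {-}{+}{+}),\qquad({-}{-}{+},\ {+}{-}{+}).$$
The sum strictly increases along each chain, so it vanishes at most three times.

If $r=1$, or if $r=2$ and $a_1\ne a_2$, the proportion is zero. Therefore $\omega_x=a(e_1e_2+e_3e_4)$ with $a>0$. Its kernel is the $(+1)$-eigenspace $S^+$ of $\nu=e_1e_2e_3e_4$, which has dimension $N/2$.

**Step 2: one derivative.** For a Killing spinor $s$ with number $\lambda$, differentiating $\omega s=0$ gives
$$0=(\nabla_Z\omega)s+\lambda\omega Zs=\big(\nabla_Z\omega+\lambda[\omega,Z]\big)s.$$
Take $Z=e_2$ at $x$. Then $E$ is annihilated by
$$A=\beta+be_1,$$
where $\beta$ is a real bivector and $b=-2a\lambda$ is real and nonzero.

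**Step 3: ranks.** For $T\in\operatorname{End}S_x$, let $\rho(T)$ be the rank of $T|_{S^+}:S^+\to S_x$. Since $E\subset S^+$, we have $\rho(A)\le N/2-k$.

For a Clifford monomial $y$, put $\pi_y(T)=\frac12(T-yTy^{-1})$. This operation keeps the monomials that anticommute with $y$ and deletes the others.

On $S^+$ we have $\pi_\nu(T)=\frac12(1-\nu)T$, so $\pi_\nu$ does not increase $\rho$. The elements $e_1e_2$ and $e_1e_3$ preserve $S^+$, so $\pi_{e_1e_2}$ and $\pi_{e_1e_3}$ each at most double $\rho$. Thus
$$A'=\pi_{e_1e_3}\pi_{e_1e_2}\pi_\nu(A)\qquad\text{satisfies}\qquad\rho(A')\le4\left(\tfrac N2-k\right)<\tfrac N2.$$

A monomial of degree one or two anticommutes with $\nu$ precisely when exactly one of its indices lies in $\{1,2,3,4\}$. It then anticommutes with both $e_1e_2$ and $e_1e_3$ precisely when that index is $1$. So $A'=e_1(b+u)$ for a real vector $u\in\operatorname{span}(e_5,\dots,e_n)$.

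Since $(b+u)(b-u)=b^2+g(u,u)>0$, the operator $A'$ is invertible. Hence $\rho(A')=N/2$, a contradiction. ∎

## 5. Sharpness and a correction

These examples are not used in the proofs. In each of them the Clifford module is irreducible.

**The constant 3/4.** On $\mathbb R^4$ take the Walker metric
$$g=2\,dx_1dy_1+2\,dx_2dy_2+x_2^3\,dx_1^2.$$
The null fields $u_i=\partial_{y_i}$ are parallel. In the null frame $(u_1,u_2,\partial_{x_1}-\frac12x_2^3u_1,\partial_{x_2})$, the connection form is skew and annihilates $u_1,u_2$, so it is a multiple of $u_1\wedge u_2$. The spin connection is therefore $d+\alpha\,u_1u_2$ for a one-form $\alpha$.

On the spinor module $\Lambda^\bullet\mathbb C^2$, where the $u_i$ act by exterior multiplication, $u_1u_2$ has rank one. So there are three independent parallel spinors, with $N=4$. Up to symmetries, the only curvature component is $R_{x_1x_2x_1x_2}=\pm3x_2$. The curvature vanishes exactly on $\{x_2=0\}$, so $g$ is not locally homogeneous. Thus 3/4 is the best constant valid in all signatures.

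**The constant 1/2.** A K3 surface with a Ricci-flat Kähler metric has holonomy $\mathrm{SU}(2)$ and two independent parallel spinors, with $N=4$ [W]. It is not flat, and by Bochner's theorem it has no nonzero Killing field. So 1/2 is optimal in Theorem B(b) and in the definite case of Theorem A(b).

The arXiv version of [AC] assigns the fraction 1/4 to holonomy $\mathrm{SU}(2)$, whereas the fraction is 1/2. The K3 surface is thus a counterexample to two assertions there: the threshold $\frac14N$ for definite metrics in Theorem 1(i), and the case $\lambda=0$ of Theorem 1(ii). In both, the correct threshold is $\frac12N$, by Theorem B(b). Every other assertion of [AC, Theorem 1] is contained in Theorem B.

**The constant 3/8.** A complete, simply connected 3-Sasakian 7-manifold other than the round sphere has three independent Killing spinors with the same nonzero real number, with $N=8$ [Bä]. So Theorem B(c) is optimal.

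## References

[AC] D. V. Alekseevsky, V. Cortés, *On pseudo-Riemannian manifolds with many Killing spinors*, AIP Conf. Proc. 1093 (2009), 3–18. Theorem numbers refer to arXiv:0902.4536.

[AC97] D. V. Alekseevsky, V. Cortés, *Classification of N-(super)-extended Poincaré algebras and bilinear invariants of the spinor representation of Spin(p,q)*, Comm. Math. Phys. 183 (1997), 477–510.

[ACGL] D. V. Alekseevsky, V. Cortés, A. S. Galaev, T. Leistner, *Cones over pseudo-Riemannian manifolds and their holonomy*, J. Reine Angew. Math. 635 (2009), 23–69.

[AE] Ö. Açık, Ü. Ertem, *Generalized symmetry superalgebras*, arXiv:1806.01079.

[Ba] H. Baum, *Spin-Strukturen und Dirac-Operatoren über pseudoriemannschen Mannigfaltigkeiten*, Teubner, 1981.

[Bä] C. Bär, *Real Killing spinors and holonomy*, Comm. Math. Phys. 154 (1993), 509–521.

[Be] A. D. K. Beckett, *Killing (super)algebras associated to connections on spinors*, SIGMA 21 (2025), 081; arXiv:2409.11306.

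[BFGK] H. Baum, T. Friedrich, R. Grunewald, I. Kath, *Twistors and Killing Spinors on Riemannian Manifolds*, Teubner, 1991.

[E] P. Erdős, *On a lemma of Littlewood and Offord*, Bull. Amer. Math. Soc. 51 (1945), 898–902.

[FH] J. Figueroa-O'Farrill, N. Hustler, *The homogeneity theorem for supergravity backgrounds*, arXiv:1208.0553.

[FMP] J. Figueroa-O'Farrill, P. Meessen, S. Philip, *Supersymmetry and homogeneity of M-theory backgrounds*, Class. Quantum Grav. 22 (2005), 207–226.

[GGPR] U. Gran, J. Gutowski, G. Papadopoulos, D. Roest, *IIB solutions with N>28 Killing spinors are maximally supersymmetric*, arXiv:0710.1829.

[LM] H. B. Lawson, M.-L. Michelsohn, *Spin Geometry*, Princeton University Press, 1989.

[W] M. Y. Wang, *Parallel spinors and parallel forms*, Ann. Global Anal. Geom. 7 (1989), 59–68.
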